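\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\rF}{\mathscr{F}}
\newcommand{\rG}{\mathscr{G}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ox}{\overline{x}}
\newcommand{\ux}{\underline{x}}
\newcommand{\oS}{\overline{S}}
\newcommand{\ov}{\overline{v}}
\newcommand{\uv}{\underline{v}}

\title{Brownian particles perturbed at their joint extrema}
\author{Claude}
\date{Autonomous unpublished manuscript}

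\begin{document}
\maketitle

\begin{abstract}
Let $B^1,\dots,B^N$ be independent Brownian motions and let $\alpha,\beta<1$. We study the system
\[
X^i_t=B^i_t+\alpha\int_0^t\ind_{\{X^i_s=M_s\}}\dd M_s+\beta\int_0^t\ind_{\{X^i_s=m_s\}}\dd m_s,\qquad 1\le i\le N,
\]
where $M$ and $m$ are the running maximum and minimum of all the particles together. We prove that it has a solution, unique in law. This solution is the diffusive limit of $N$ once-reinforced walkers sharing one trail, for every reinforcement, and of $N$ excited walkers sharing the same cookies, for total drift $|\delta|<1$. For $N=1$ the solution is always strong, by theorems of Davis and of Chaumont and Doney. For $N\ge2$ we show that it is strong when $\alpha,\beta\le0$ or when both are small, but that no strong solution exists when $\beta\le0$, $\alpha$ is close enough to $1$ and $N$ is large. The last two results compare the growth of a perturbation, each time the maximum changes hands, with the number of such changes per scale.
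\end{abstract}

\section{Introduction}

Fix $N\ge2$ and $\alpha,\beta<1$. Let $B=(B^1,\dots,B^N)$ be a standard Brownian motion for a filtration $(\rF_t)$ satisfying the usual conditions. We consider continuous adapted processes $X=(X^1,\dots,X^N)$ such that
\begin{equation}\label{eq:main}
X^i_t=B^i_t+\alpha\int_0^t\ind_{\{X^i_s=M_s\}}\dd M_s+\beta\int_0^t\ind_{\{X^i_s=m_s\}}\dd m_s,\qquad 1\le i\le N,\quad t\ge0,
\end{equation}
where $M_t:=\max_i\sup_{s\le t}X^i_s$ and $m_t:=\min_i\inf_{s\le t}X^i_s$. Inside the interval explored by the group, the particles are independent Brownian motions. A particle that enlarges this interval is pushed in proportion to the enlargement, outwards if the corresponding parameter is positive and inwards if it is negative.

With one particle, \eqref{eq:main} becomes the equation $X=B+\alpha\sup X+\beta\inf X$ of Brownian motion perturbed at its extrema. After the works \cite{CPY,Davis96,PW}, Davis \cite{Davis99} and Chaumont and Doney \cite{CD} proved that it has a pathwise unique strong solution for all $\alpha,\beta<1$. This process is the scaling limit of the once-reinforced walk \cite{Davis96,Davis99}, of recurrent excited walks \cite{DK} and of asymptotically free walks \cite{KMP}. The recent theory of \cite{KMMP} recovers the limit of a general self-interacting walk from its joint Ray--Knight theorems. All these results concern one walker.

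Less is known when several walkers share their memory. Amir and Orenshtein \cite{AO} found the criteria for transience and positive speed of $N$ excited walkers that eat the same cookies. Pineau, Br\'emont, B\'enichou and Voituriez \cite{PBBV} computed splitting probabilities and persistence exponents of $N$ once-reinforced walkers with a common trail; scale invariance of the trajectories is an assumption in their derivation of the exponents. As far as we know, neither model had a functional limit theorem for $N\ge2$, and no limit process had been constructed.

The main obstacle is uniqueness at the starting point. If $\beta=0$, then $(M-X^i)_{i\le N}$ is a reflected Brownian motion in an orthant, whose reflection matrix has entries $1-\alpha$ on the diagonal and $1$ elsewhere. Uniqueness in law then follows from Taylor and Williams \cite{TW}. In general $(X,M,m)$ lives in a cone with $2N$ faces and its noise is degenerate, so their theorem does not apply. The pathwise criteria of \cite{Williams,BBcrit} require a certain spectral radius to be at most one. Already for $\beta=0$ that radius is $(N-1)/(1-\alpha)$, which exceeds one for every $\alpha>0$.

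\bigskip

Our first result constructs the process.

\begin{theorem}\label{thm:law}
For all $N\ge2$ and $\alpha,\beta<1$, equation \eqref{eq:main} has a solution on some filtered probability space, and the law of $(X,B)$ is unique.
\end{theorem}

We describe the walkers by stacks of arrows, as in \cite{AO}. Each site $x\in\bZ$ carries a random sequence $\eta_x=(\eta_{x,k})_{k\ge1}$ with values in $\{-1,1\}$. The stacks are independent, those at positive sites have a common law, and so do those at negative sites. The $N$ walkers start at $0$. One of them moves at each integer time, following a fixed schedule in which every walker has asymptotic frequency $1/N$. The $k$-th departure from $x$, counting all walkers, is in the direction $\eta_{x,k}$. Let $S_n\in\bZ^N$ be the positions at time $n$, and put $d_{x,k}:=\bE[\eta_{x,k}\mid\eta_{x,1},\dots,\eta_{x,k-1}]$. We assume that
\begin{equation}\label{eq:A}\tag{A}
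\begin{gathered}
\bE\sum_k|d_{x,k}|<\infty\ \text{ for all }x,\qquad \alpha:=\bE\sum_kd_{1,k}<1,\qquad \beta:=-\bE\sum_kd_{-1,k}<1,\\
\text{and a single walker a.s.\ visits every site infinitely often.}
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:limit}
Under \eqref{eq:A}, the process $(n^{-1/2}S_{\lfloor Nnt\rfloor})_{t\ge0}$ converges in law, in the Skorokhod space, to the solution of \eqref{eq:main}.
\end{theorem}

By conditioning, the walker that moves may also be chosen uniformly at random. Condition \eqref{eq:A} holds in the following examples.
\begin{enumerate}[(a)]
\item \emph{Walkers perturbed at the extrema.} Fix $p,q\in(0,1)$. At a positive site the arrows equal $+1$ with probability $p$ until the first $+1$ appears, and are fair afterwards. Negative sites are treated symmetrically with $q$, and the arrows at $0$ are fair. Then $\alpha=2-1/p$ and $\beta=2-1/q$, so every pair $\alpha,\beta<1$ occurs. From a new maximum $y$, a single walker hits $0$ before $y+1$ with probability at least $(1-p)/y$, and a similar bound holds at a new minimum. By the conditional Borel--Cantelli lemma some site, hence every site, is visited infinitely often.
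\item \emph{Once-reinforced walkers} \cite{PBBV}. An edge has weight $1$ until some walker crosses it and weight $\phi>0$ afterwards, and jumps are chosen in proportion to the weights. Except for the stack at $0$, this is (a) with $p=q=1/(1+\phi)$. Hence $\alpha=\beta=1-\phi$.
\item \emph{The excited mob} \cite{AO}. Take the averaged law for i.i.d.\ weakly elliptic cookie stacks of bounded height, with expected total drift $\delta\in(-1,1)$ per site. A single walker is recurrent by \cite[Theorem 1]{KZ}, and $(\alpha,\beta)=(\delta,-\delta)$.
\end{enumerate}

The next two theorems show that the strong solvability known for one particle survives only in part.

\begin{theorem}\label{thm:strong}
Equation \eqref{eq:main} has a pathwise unique strong solution if
\begin{enumerate}[(i)]
\item $\alpha\le0$ and $\beta\le0$; or
\item $|\alpha|,|\beta|\le\varepsilon_N$, where $\varepsilon_N>0$ depends only on $N$.
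\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:nostrong}
Suppose that either $\beta<0$ and $1-\alpha\le|\beta|/(6+6|\beta|)$, or $\beta=0$ and $\alpha\ge5/6$. Let $N$ be so large that $\bE\max_iB^i_1\ge20/(1-\alpha)$. Then no solution of \eqref{eq:main} is a measurable function of $B$. In particular, there is no strong solution and pathwise uniqueness fails.
\end{theorem}

Theorem~\ref{thm:nostrong} applies to the limit of a large excited mob when $12/13\le\delta<1$. We do not decide strong solvability for the remaining parameters, which include the once-reinforced case with small $\phi$.

To prove Theorem~\ref{thm:law} we use scaling to turn uniqueness from a singular point into an ergodic statement, an approach used for other diffusions in \cite{BP,KW}. Theorem~\ref{thm:limit} combines the martingale decomposition of \cite{DK} with a comparison between $N$ walkers and one, related to the exchangeability property of \cite{AO}. Theorem~\ref{thm:strong}(i) is Tanaka's convexity argument \cite{Tanaka}. Part (ii) follows the scheme of Chaumont and Doney \cite{CD}, also used by Wang \cite{Wang} for a moving boundary: a deterministic comparison in terms of a number of steps, and a logarithmic bound on this number.

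For Theorem~\ref{thm:nostrong} we reverse both estimates. Certain perturbations at least double whenever the maximum changes hands, and this happens many times per scale when $N$ is large. Bass and Burdzy \cite{BBnon} derived non-uniqueness in a quadrant from an amplification of this kind. We conclude instead by an entropy count, an elementary version of Ma\~n\'e's lower bound in Pesin's formula \cite{Mane}; see \cite{LY} for random maps. Luo and Zhao \cite{LZ} recently used a positive Lyapunov exponent and random SRB theory to rule out strong solutions of equations with critical drift.

\bigskip

Section~\ref{sec:regular} solves the equation away from its singular states, and Section~\ref{sec:law} proves uniqueness in law. Theorems~\ref{thm:law} and~\ref{thm:limit} are completed in Section~\ref{sec:walk}. Section~\ref{sec:cells} cuts time into intervals on which the equation is explicit and bounds their number. This partition is used in Sections~\ref{sec:strong} and~\ref{sec:nostrong} to prove Theorems~\ref{thm:strong} and~\ref{thm:nostrong}.

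\section{Solution from a regular initial state}\label{sec:regular}

A \emph{state} is a point $z=(x,\ox,\ux)\in\bR^{N+2}$ with $\ux\le x_i\le\ox$ for all $i$, and $|z|$ is its supremum norm. Let $w:[0,\infty)\to\bR^N$ be continuous with $w_0=0$. A solution from $z$ driven by $w$ is a continuous path $Z=(X,M,m)$ such that
\begin{equation}\label{eq:det}
\begin{gathered}
X^i_t=x_i+w^i_t+\alpha U^i_t-\beta V^i_t,\qquad
U^i_t:=\int_0^t\ind_{\{X^i=M\}}\dd M,\qquad V^i_t:=-\int_0^t\ind_{\{X^i=m\}}\dd m,\\
M_t=\ox\vee\max_i\sup_{s\le t}X^i_s,\qquad m_t=\ux\wedge\min_i\inf_{s\le t}X^i_s.
\end{gathered}
\end{equation}
We call the nondecreasing functions $U^i,V^i$ the \emph{regulators}. They satisfy $\dd U^i\le\dd M\le\sum_k\dd U^k$, and the last inequality is an equality as long as no two particles are at the maximum together. Changing the signs of $X$ and $w$ exchanges the two extrema and the parameters $\alpha,\beta$. For a time interval $J$, put $\omega(J):=\max_i\osc(w^i;J)$. Also put
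\[
a:=\frac1{1-\alpha},\qquad b:=\frac1{1-\beta},\qquad \Gamma:=1+\frac{|\alpha|}{1-\alpha^+}+\frac{|\beta|}{1-\beta^+}.
\]

\begin{lemma}\label{lem:osc}
Every solution of \eqref{eq:det} satisfies, for $s\le t$,
\[
(1-\alpha^+)(U^i_t-U^i_s)\le\sup_{s\le u\le v\le t}(w^i_v-w^i_u),\qquad
(1-\beta^+)(V^i_t-V^i_s)\le\sup_{s\le u\le v\le t}(w^i_u-w^i_v).
\]
Consequently $\osc(X^i;J)\le\Gamma\osc(w^i;J)$, and every coordinate of $Z$ oscillates by at most $\Gamma\omega(J)$ on $J$.
\end{lemma}

\begin{proof}
Suppose that $U^i_t>U^i_s$, and let $v$ be the first time at which $U^i_v=U^i_t$. Then $X^i_v=M_v$. Let $u$ be the first time in $[s,v]$ at which $V^i_u=V^i_v$. Either $u=s$ or $X^i_u=m_u$, and in both cases $X^i_u\le M_s$. Hence
\[
U^i_t-U^i_s\le M_v-M_s\le X^i_v-X^i_u\le w^i_v-w^i_u+\alpha^+(U^i_t-U^i_s).
\]
The bound on $V^i$ is symmetric, and the last assertion follows from \eqref{eq:det}.
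\end{proof}

Suppose that all regulators other than $U^i$ and $V^j$ are constant on $[s,t]$, where $i\ne j$. Skorokhod's lemma \cite[Lemma VI.2.1]{RY}, applied to $M-X^i$ and to $X^j-m$, gives
\begin{equation}\label{eq:explicit}
\begin{aligned}
M_t-M_s&=U^i_t-U^i_s=a\Big[\sup_{s\le u\le t}(w^i_u-w^i_s)-(M_s-X^i_s)\Big]^+,\\
m_s-m_t&=V^j_t-V^j_s=b\Big[\sup_{s\le u\le t}(w^j_s-w^j_u)-(X^j_s-m_s)\Big]^+.
\end{aligned}
\end{equation}
These formulas determine the solution until two particles meet at an extremum. We measure the distance to this event by
\[
\rho(z):=\min_{i\ne j}\ \min\big\{\max(\ox-x_i,\ox-x_j),\ \max(x_i-\ux,x_j-\ux)\big\},
\]
and call $z$ \emph{regular} if $\rho(z)>0$. Note that $\rho(z)\le\ox-\ux$.

Let $z$ be regular. Assign the maximum to the particle located there, if there is one, and do the same for the minimum. Move the assigned particles by \eqref{eq:explicit} and the others by their drivers, until some particle reaches an extremum that is not assigned to it. If the state is then regular, reassign that extremum to this particle, which gives up the other extremum if it held it, and continue. Every stage has positive length. If the stages accumulate at a finite time, the solution has a limit there by Lemma~\ref{lem:osc}. This limit is not regular, because near a regular state only one particle can visit the maximum and only a different one can visit the minimum.

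We obtain a measurable and nonanticipative solution $\Phi(z,w)$, which is regular on a maximal interval $[0,\zeta)$ and satisfies $\rho(Z_\zeta)=0$ if $\zeta<\infty$. Every solution from $z$ agrees with it before $\zeta$. Indeed, two solutions that share a regular state both obey \eqref{eq:explicit}, with the same indices, for a short time afterwards.

\begin{proposition}\label{prop:regular}
If $z$ is regular and $w=B$, then $\zeta=\infty$ a.s. Every solution of \eqref{eq:main} is a.s.\ regular at all positive times, and $Z_{s+\cdot}=\Phi(Z_s,B_{s+\cdot}-B_s)$ for all $s>0$.
\end{proposition}

The proof uses a Lyapunov function of the kind familiar from reflection in a wedge \cite{VW}. Fix $i\ne j$ and let $(r_t,\vartheta_t)$ be the polar coordinates of $Y_t:=(M_t-X^i_t,M_t-X^j_t)$. Put $c:=1/(4+2|\alpha|)$ and
\[
G_t:=\log r_t+c(\vartheta_t-\pi/4)^2+2|\beta|\log(M_t-m_t).
\]

\begin{lemma}\label{lem:lyap}
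Let $Z$ be an adapted solution driven by $B$ that is regular on $[s,\zeta)$, where $\zeta>s$ is a stopping time. There is a random variable $\xi\ge0$ with $\bE\xi\le4/c$ such that
\[
G_t-G_s\ge\frac c2\int_s^t\frac{\dd u}{r_u^2}-\xi,\qquad s\le t<\zeta.
\]
\end{lemma}

\begin{proof}
The function $f:=\log r+c(\vartheta-\pi/4)^2$ satisfies $\frac12\Delta f=c/r^2$. Its gradient is $r^{-1}(e_r+\epsilon\, e_\vartheta)$ with $|\epsilon|\le c\pi/2\le1/(2+|\alpha|)$, so $|\nabla f|\le2/r$. On $[s,\zeta)$ we have
\[
\dd(M-X^i)=-\dd B^i+\sum_k\dd U^k-\alpha\,\dd U^i+\beta\,\dd V^i,
\]
and similarly for $j$. The coefficient $v$ of $\dd U^k$ in $\dd Y$ is $(1,1)$ if $k\notin\{i,j\}$. It is $(1-\alpha,1)$ if $k=i$, and this term acts only when $Y=(0,r)$. The case $k=j$ is symmetric. In all cases $v\cdot e_r\ge1$ and $|v|\le2+|\alpha|$, so $v\cdot\nabla f\ge0$.

When $V^i$ or $V^j$ increases, we have $r\ge M-m$. Also $\dd V^i+\dd V^j\le\dd(M-m)$. The contribution of these terms to $\dd f(Y)$ is therefore at least $-2|\beta|\,\dd\log(M-m)$. It\^o's formula now gives $G_t-G_s\ge\mathcal N_t+cH_t$, where $H_t:=\int_s^tr_u^{-2}\dd u$ and $\mathcal N$ is a continuous local martingale with $\langle\mathcal N\rangle\le4H$. Put $\xi:=\sup_{t<\zeta}(-\mathcal N_t-cH_t/2)$. The exponential martingale inequality yields $\bP(\xi>y)\le e^{-cy/4}$.
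\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
By Lemma~\ref{lem:lyap}, $G$ is bounded below on $[0,\zeta)$. If $\zeta<\infty$, then $M-m$ is bounded there, so $r$ stays away from $0$. This holds for every pair of particles and, by symmetry, also at the minimum. It contradicts $\rho(Z_\zeta)=0$.

For a solution of \eqref{eq:main}, the processes $M-X^i$ and $X^i-m$ are continuous semimartingales with quadratic variation $t$. By the occupation times formula, for almost every $s$ they are a.s.\ all positive at time $s$. Then $Z_s$ is regular, and we apply the first assertion from such times $s\downarrow0$.
\end{proof}

\section{Uniqueness in law}\label{sec:law}

For regular $z$, let $P_t(z,\cdot)$ be the law of $\Phi(z,B)_t$. These kernels are covariant under Brownian scaling. We show that they forget the initial state at a uniform rate.

\begin{proposition}\label{prop:doeblin}
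For every $R>0$ there are $p>0$ and an absolutely continuous probability measure $\nu$ on $\bR^{N+2}$ such that $P_2(z,\cdot)\ge p\nu$ for all regular $z$ with $|z|\le R$.
\end{proposition}

\begin{proof}
We first send particle $1$ up and particle $2$ down. Let $K$ be large, and suppose that $B$ stays within distance $1$ of the path $(Kt,-Kt,0,\dots,0)$ on $[0,1]$, in the supremum norm. This event has positive probability. Below, $C$ denotes constants that depend only on $R,\alpha,\beta$.

Lemma~\ref{lem:osc} gives $|X^j_1|\le R_1:=R+2\Gamma$ for $j\ge3$, and $V^1_1\le C$. Hence $X^1_1\ge K-C-|\alpha|U^1_1$. If $U^1_1>0$, let $v$ be the first time at which $U^1_v=U^1_1$. Then $X^1_v=M_v\ge U^1_1-R$, and $U^1$ is constant on $[v,1]$, so $X^1_1\ge U^1_1-C$. In either case $(1+|\alpha|)X^1_1\ge K-C$ for large $K$. Particle $2$ is treated symmetrically. We can therefore fix $K$ and $R_2$ such that $Z_1$ belongs to
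\[
\mathcal K:=\{z:\ |z|\le R_2,\ x_1\ge R_1+2,\ x_2\le-R_1-2,\ |x_j|\le R_1\text{ for }j\ge3\}.
\]
It remains to prove a lower bound on $P_1(z,\cdot)$ that is uniform over $z\in\mathcal K$.

For $z\in\mathcal K$, put $g_t:=\min(2t,1)\gamma$, where $\gamma_j:=-x_j$ for $j\ge3$ and
\[
\gamma_1:=\ox-x_1+(1-\alpha)(R_2-\ox)\ge0,\qquad \gamma_2:=\ux-x_2-(1-\beta)(R_2+\ux)\le0.
\]
Let $E$ be the event that every coordinate of $B$ oscillates by less than $1$ on $[0,1]$, and that $s_1:=\max_{[0,1]}B^1$ and $s_2:=\max_{[0,1]}(-B^2)$ are attained in $[1/2,1]$. It has positive probability.

On $E$, define a path by \eqref{eq:explicit} with $(i,j)=(1,2)$ and $w=B+g$. For this path
\[
M_t-X^1_t=\max\Big(\ox-x_1,\ \sup_{u\le t}w^1_u\Big)-w^1_t.
\]
The downward increments of $w^1$ are smaller than $1$, so $X^1>R_1+1$ on $[0,1]$. Likewise $X^2<-R_1-1$, while $|X^j|<R_1+1$ for $j\ge3$. Hence the path is a regular solution, and it equals $\Phi(z,B+g)$. Since $\sup_{[0,1]}w^1=s_1+\gamma_1$ and $\sup_{[0,1]}(-w^2)=s_2-\gamma_2$, its state at time $1$ is given by
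\[
M_1=R_2+as_1,\quad m_1=-R_2-bs_2,\quad X^1_1=M_1-s_1+B^1_1,\quad X^2_1=m_1+s_2+B^2_1,\quad X^j_1=B^j_1\ \ (j\ge3).
\]
This state $\Psi(B)$ does not depend on $z$. It is an invertible affine function of $(B_1,s_1,s_2)$, so its law $\nu$ given $E$ is absolutely continuous. By the Cameron--Martin formula, for every Borel set $A$,
\[
P_1(z,A)\ge\bE\big[\ind_E\,\ind_A(\Psi(B))\exp(-2\gamma\cdot B_{1/2}-\gamma\cdot\gamma)\big].
\]
On $E$ the exponential is bounded below, uniformly over $z\in\mathcal K$.
\end{proof}

\begin{proposition}\label{prop:unique}
All solutions $(X,B)$ of \eqref{eq:main} have the same law.
\end{proposition}

\begin{proof}
Let $\mu_t,\mu'_t$ be the laws of $Z_t$ for two solutions, and put $D(t):=\sup_A|\mu_t(A)-\mu'_t(A)|$. Proposition~\ref{prop:regular} gives $\mu_{t+u}=\mu_tP_u$ for $t>0$, and the same for $\mu'$. Hence $D$ is nonincreasing on $(0,\infty)$.

Suppose that $D(t_0)=d>0$. Since $|Z_t|\le\Gamma\omega([0,t])$, there is $R$ such that $\mu_t$ and $\mu'_t$ give mass at most $d/2$ to $\{|z|>R\sqrt t\}$, for every $t$. For $t\le t_0$, the positive and negative parts of $\mu_t-\mu'_t$ have mass $D(t)\ge d$, so each gives mass at least $d/2$ to $\{|z|\le R\sqrt t\}$. By Proposition~\ref{prop:doeblin} and scaling, their images under $P_{2t}$ dominate a common measure of mass $pd/2$. Therefore
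\[
D(3t)\le D(t)-pd/2,\qquad 0<t\le t_0.
\]
Iterating along $t=3^{-k}t_0$ contradicts $D\le1$. Thus $\mu_t=\mu'_t$ for all $t>0$. By Proposition~\ref{prop:regular}, this determines the law of $(Z_{t+\cdot},B_{t+\cdot}-B_t)$, and we let $t\downarrow0$.
\end{proof}

\begin{corollary}\label{cor:ergodic}
For a solution of \eqref{eq:main}, the law of $(Z,B)$ is invariant under Brownian scaling. Let $F_0$ be an integrable function of the restriction of $(Z,B)$ to $[1,2]$. For $k\in\bZ$, let $F_k$ be the same function of $(2^{-k/2}Z_{2^kt},2^{-k/2}B_{2^kt})$. Then
\[
\frac1n\sum_{k=1}^nF_{-k}\to\bE F_0\quad\text{a.s.},\qquad \frac1n\sum_{k=0}^{n-1}F_k\to\bE F_0\quad\text{in probability}.
\]
\end{corollary}

\begin{proof}
A rescaled solution is a solution, so the law is invariant and $(F_k)$ is stationary. By Birkhoff's theorem the first average converges a.s. Its limit has mean $\bE F_0$ and is measurable for $\rF_{0+}=\rF_0$. Conditioning a solution on an event of $\rF_0$ gives another solution, so $(Z,B)$ is independent of $\rF_0$ by Proposition~\ref{prop:unique}. The limit is therefore constant. The two averages have the same law, which gives the second statement.
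\end{proof}

\section{Proofs of Theorems~\ref{thm:law} and~\ref{thm:limit}}\label{sec:walk}

Assume \eqref{eq:A}, and let $\oS_n$ be the largest site visited by time $n$. We treat the positive half-line; the negative one is symmetric.

For $1\le x<y$, let $u^y_x$ be the number of departures from $x$ that a single walker makes, with the given stacks, before it first hits $y$. Write $u^y_x=r^y_x+l^y_x$, separating right and left departures. As in the branching process description of \cite{KZ}, we have $l^y_y=0$ and
\begin{equation}\label{eq:recursion}
r^y_x=l^y_{x+1}+1,\qquad l^y_x=\text{the number of $-1$'s before the $r^y_x$-th $+1$ in }\eta_x.
\end{equation}
Thus $u^y_x$ is a function of $\eta_x,\dots,\eta_{y-1}$, and the law of these variables together with their stacks is invariant under shifts within the positive half-line. By recurrence, $u^y_x\uparrow\infty$ as $y\to\infty$.

\begin{lemma}\label{lem:least}
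When $\oS$ first reaches $y$, the $N$ walkers have made at least $u^y_x$ departures from each site $1\le x<y$.
\end{lemma}

\begin{proof}
Let $r_x,l_x$ count their right and left departures up to that time. The difference $r_x-l_{x+1}$ is the number of walkers to the right of $x$, so it is at least $1$. Also, $l_x$ is at least the number of $-1$'s before the $r_x$-th $+1$ in $\eta_x$. Comparing with \eqref{eq:recursion}, downward induction gives $r_x\ge r^y_x$ and $l_x\ge l^y_x$.
\end{proof}

Let $A^i_n$ be the sum of the $d_{x,k}$ over the arrows at positive sites that walker $i$ has used by time $n$. Define $\check A^i_n$ in the same way for negative sites. The stacks are independent and are revealed in order, so
\[
S^i_n=W^i_n+A^i_n+\check A^i_n+O^i_n,
\]
where $W$ is a martingale with bounded increments and $|O^i_n|\le\sum_k|d_{0,k}|<\infty$. Put $\bar\alpha:=\bE\sum_k|d_{1,k}|$. The next lemma also holds for $N=1$.

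\begin{lemma}\label{lem:drift}
For an integer $\ell\ge1$, put $L:=\lfloor\sqrt\ell\rfloor$. There are random variables $\epsilon_\ell$, with $\epsilon_\ell/\ell\to0$ in probability, such that the following hold as long as $\oS\le\ell$.
\begin{enumerate}[(i)]
\item $|\sum_iA^i_n-\alpha\oS_n|\le\epsilon_\ell$.
\item The variation of $A^i$ on $[n,n']$ is at most $\bar\alpha(\oS_{n'}-\oS_n)+\epsilon_\ell$.
\item The steps made while $S^i\le\oS-L$ contribute at most $\epsilon_\ell$ to the variation of $A^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e_\ell:=\sum_{x=1}^\ell\sum_{k>u_x^{x+L}}|d_{x,k}|$. By shift invariance and dominated convergence, $\bE e_\ell=o(\ell)$. By Lemma~\ref{lem:least}, an arrow at $x$ that is still unused when $\oS$ reaches $x+L$ is counted in $e_\ell$. This proves (iii). By the strong law of large numbers, a.s.\ and uniformly over $y\le\ell$,
\[
\sum_{x=1}^y\sum_kd_{x,k}=\alpha y+o(\ell),\qquad \sum_{x=1}^y\sum_k|d_{x,k}|=\bar\alpha y+o(\ell).
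\]
The arrows in $[1,\oS_n]$ that are unused at time $n$ lie at the last $L$ sites or are counted in $e_\ell$, which gives (i). The arrows at positive sites used during $[n,n']$ lie in $(\oS_n-L,\oS_{n'}]$ or are counted in $e_\ell$, which gives (ii).
\end{proof}

\begin{lemma}\label{lem:time}
Put $T_\ell:=\sum_{x=1}^{\ell-1}u^\ell_x$. There is a constant $C$ such that $\limsup_{\ell\to\infty}\bP(T_\ell\le h\ell^2)\le Ch$ for all $h>0$.
\end{lemma}

\begin{proof}
Consider a single walker, and let $W^+_j$ be the sum of $\eta_{x,k}-d_{x,k}$ over its first $j$ departures from positive sites. This is a martingale with $\bE(W^+_j)^2\le j$. After its last visit to $0$ before hitting $\ell$, the walker travels from $1$ to $\ell$ through positive sites. By Lemma~\ref{lem:drift}(i), the drift accounts for at most $\alpha^+\ell+2\epsilon_\ell$ of this displacement. Hence
\[
2\max_{j\le T_\ell}|W^+_j|\ge(1-\alpha^+)\ell-1-2\epsilon_\ell,
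\]
and Doob's maximal inequality gives the result.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:law} and~\ref{thm:limit}]
Rescale time by $Nn$ and space by $\sqrt n$, and let $M^n$ be the rescaled $\oS$. By Lemma~\ref{lem:least}, the number of steps that $\oS$ needs to go from $j\ell$ to $(j+1)\ell$ is bounded below by a variable with the law of $T_\ell$. We use Lemma~\ref{lem:time} twice. With $j=0$ and $\ell=\lceil R\sqrt n\rceil$, it gives
\[
\limsup_n\bP(M^n_t\ge R)\le CNt/R^2.
\]
Next take $\ell=\lceil\epsilon\sqrt n\rceil$ and a union bound over $j\le R/\epsilon$. The probability that $M^n$, before it reaches $R$, grows by $3\epsilon$ during some time interval of length $h$ has upper limit at most $CN(1+R/\epsilon)h/\epsilon^2$. Thus $(M^n)$ is tight with continuous limits. By Lemma~\ref{lem:drift}(ii), so are the rescaled processes $A^i$, and by symmetry the $\check A^i$.

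Only one walker moves at a time, so the predictable brackets $\langle W^i,W^j\rangle$ vanish for $i\ne j$. The bracket $\langle W^i\rangle$ is the number of steps of walker $i$ minus the sum of the $d_{x,k}^2$ over its arrows. At time $Nnt$ this sum is $O(\sqrt n)$ in probability, since the range is. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, the rescaled $W$ converges to a standard Brownian motion.

Let $(X,B,A,\check A)$ be a limit in law of the rescaled $(S,W,A,\check A)$ along a subsequence. The second moments of the rescaled $W$ are bounded, so $B$ is a martingale, hence a Brownian motion, for the filtration generated by the limit and for its usual augmentation. Let $M,m$ be the joint extrema of $X$. By Lemma~\ref{lem:drift},
\[
X^i=B^i+A^i+\check A^i,\qquad \sum_iA^i=\alpha M,\qquad |\dd A^i|\le\bar\alpha\,\dd M,\qquad \dd A^i\text{ is carried by }\{X^i=M\}.
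\]
The analogous statements hold at the minimum, with $\sum_i\check A^i=\beta m$.

The occupation times formula shows again that $Z_s$ is a.s.\ regular for almost every $s$. From such a time until the first irregular state, there are no ties at the extrema. The properties above then force
\[
\dd A^i=\alpha\ind_{\{X^i=M\}}\dd M,\qquad \dd\check A^i=\beta\ind_{\{X^i=m\}}\dd m.
\]
So $Z$ follows $\Phi(Z_s,B_{s+\cdot}-B_s)$, which stays regular by Proposition~\ref{prop:regular}. Letting $s\downarrow0$, we see that $X$ solves \eqref{eq:main}.

Example (a) now gives a solution for every $\alpha,\beta<1$, and Proposition~\ref{prop:unique} completes the proof of Theorem~\ref{thm:law}. All subsequential limits have the same law, which proves Theorem~\ref{thm:limit}.
\end{proof}

\section{A logarithmic bound on the number of cells}\label{sec:cells}

Let $Z$ be a solution of \eqref{eq:main}. We call an interval $J=[s,t]$ with $s>0$ \emph{calm} if
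\[
8\Gamma\omega(J)\le\rho(Z_s).
\]
On such an interval the explicit formulas apply to $Z$ and to all nearby solutions.

\begin{lemma}\label{lem:calm}
Let $J=[s,t]$ be calm, and let $\widetilde Z$ be a solution on $J$ with the same driver and $|\widetilde Z_s-Z_s|\le\rho(Z_s)/8$. There are $i\ne j$ such that, for both $Z$ and $\widetilde Z$, all regulators other than $U^i$ and $V^j$ are constant on $J$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(Z_s)$. If particle $k$ visits the maximum during $J$ in either solution, then Lemma~\ref{lem:osc} gives $M_s-X^k_s\le\Gamma\omega(J)+\rho/4\le3\rho/8$. At most one index satisfies this bound, and the same is true at the minimum. No index satisfies both bounds, because $M_s-m_s\ge\rho$.
\end{proof}

For $k\in\bZ$, bisect $I_k:=[2^k,2^{k+1}]$ repeatedly, stopping at each piece that is calm. The procedure ends, because $\rho(Z)$ is bounded away from $0$ on $I_k$. We call the final pieces \emph{cells} and denote their number by $L_k$. The next result shows that $[\epsilon,1]$ is covered by $O(\log(1/\epsilon))$ cells.

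\begin{proposition}\label{prop:cells}
We have $\bE L_0<\infty$ and $(L_{-1}+\dots+L_{-n})/n\to\bE L_0$ a.s. If $|\alpha|,|\beta|\le1/2$, then $\bE L_0\le C_N$ for a constant depending only on $N$.
\end{proposition}

\begin{lemma}\label{lem:moment}
We have $\bE\rho(Z_1)^{-2}<\infty$, with a bound depending only on $N$ when $|\alpha|,|\beta|\le1/2$.
\end{lemma}

\begin{proof}
Fix $i\ne j$ and apply Lemma~\ref{lem:lyap} with $s=1$. Put $\kappa:=(\frac12+|\beta|)\log2$. By scaling, $G':=G_2-\kappa$ has the law of $G_1$. If $\chi_n$ denotes truncation to $[-n,n]$, then $\chi_n(G')-\chi_n(G_1)$ has mean zero and is at least $-\xi-\kappa$. Fatou's lemma gives $\bE(G'-G_1)\le0$. Using scaling once more,
\[
\frac c2\,(\log2)\,\bE r_1^{-2}=\frac c2\,\bE\int_1^2\frac{\dd u}{r_u^2}\le\kappa+\frac4c.
\]
The symmetric bound holds at the minimum. Finally, $\rho(Z_1)^{-2}$ is at most twice the sum of the variables $r_1^{-2}$ over all pairs and both extrema.
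\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cells}]
The number of bisections of $I_0$ is $L_0-1$, and it is at most the number of dyadic subintervals that are not calm. Let $J=[s,s+2^{-\ell}]$ be a dyadic subinterval. Then $\omega(J)$ is independent of $Z_s$, and $\rho(Z_s)$ has the law of $\sqrt s\,\rho(Z_1)$ with $s\ge1$. Let $\omega'$ be a copy of $\omega([0,1])$ independent of $Z_1$. We obtain
\[
\bE L_0\le1+\sum_{\ell\ge0}2^\ell\,\bP\big(2^\ell<64\,\Gamma^2\omega'^2\rho(Z_1)^{-2}\big)\le1+128\,\Gamma^2\,\bE\omega'^2\;\bE\rho(Z_1)^{-2}.
\]
Lemma~\ref{lem:moment} gives the bounds, and Corollary~\ref{cor:ergodic} gives the convergence.
\end{proof}

\section{Proof of Theorem~\ref{thm:strong}}\label{sec:strong}

By Theorem~\ref{thm:law} and the Yamada--Watanabe principle \cite{Kurtz}, it suffices to prove pathwise uniqueness. Let $Z$ and $\widetilde Z$ solve \eqref{eq:main} with the same $B$.

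\subsection{Attraction at both extrema}

Put $D^i:=X^i-\widetilde X^i$, $\overline D:=M-\widetilde M$ and $\underline D:=m-\widetilde m$. These processes have finite variation. Consider
\[
Q:=\sum_i(D^i)^2-\alpha\overline D^{\,2}-\beta\underline D^2.
\]
There are no ties at positive times, so $M=\sum_iU^i$ and $m=-\sum_iV^i$, and likewise for $\widetilde Z$. Therefore
\[
\tfrac12\dd Q=\alpha\sum_i\big[(\widetilde M-\widetilde X^i)\dd U^i+(M-X^i)\dd\widetilde U^i\big]
+\beta\sum_i\big[(\widetilde X^i-\widetilde m)\dd V^i+(X^i-m)\dd\widetilde V^i\big].
\]
If $\alpha,\beta\le0$, then $Q$ is nonincreasing, starts from $0$ and dominates $\sum_i(D^i)^2$. This proves (i).

\subsection{Weak perturbations}

Let $\gamma:=\max(|\alpha|,|\beta|)\le1/2$ and $\Delta_t:=\sup_{u\le t}\max_i|X^i_u-\widetilde X^i_u|$. Note that $|Z_t-\widetilde Z_t|\le\Delta_t$. We claim that
\begin{equation}\label{eq:comparison}
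\Delta_t\le(1+4\gamma)\Delta_s\qquad\text{for every cell }[s,t]\text{ of }Z.
\end{equation}
If $\Delta_s\le\rho(Z_s)/8$, Lemma~\ref{lem:calm} shows that both solutions obey \eqref{eq:explicit} with the same indices. Since $a,b\le2$, the increments of $U^i$ from time $s$ differ between the two solutions by at most $4\Delta_s$, and so do those of $V^j$. This gives \eqref{eq:comparison}, because $i\ne j$. If $\Delta_s>\rho(Z_s)/8$, then $\omega([s,t])\le\Delta_s$. By Lemma~\ref{lem:osc}, the increments of all regulators lie in $[0,2\Delta_s]$, and \eqref{eq:comparison} follows again.

Applying \eqref{eq:comparison} to all the cells in $[2^{-n},1]$, we get
\[
\Delta_1\le2\Gamma\,\omega([0,2^{-n}])\,(1+4\gamma)^{L_{-1}+\dots+L_{-n}}.
\]
Choose $\varepsilon_N\le1/2$ with $(1+4\varepsilon_N)^{C_N}<2^{1/3}$. Almost surely $\omega([0,2^{-n}])=o(2^{-n/3})$. If $\gamma\le\varepsilon_N$, Proposition~\ref{prop:cells} shows that the right-hand side tends to $0$. The solutions therefore agree on $[0,1]$, and they agree afterwards by Proposition~\ref{prop:regular}. This proves (ii).

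\section{Proof of Theorem~\ref{thm:nostrong}}\label{sec:nostrong}

We work under the hypotheses of the theorem. Put $\theta:=(1-b)/2$ if $\beta<0$ and $\theta:=1/2$ if $\beta=0$. The condition on $\alpha$ says that $a\theta\ge3$.

By Lemma~\ref{lem:calm}, at most one $U^i$ and at most one $V^j$ are nonconstant on a cell, and their indices differ. We call these indices the \emph{top label} and the \emph{bottom label} of the cell, and use the label $0$ when there is no such regulator. The \emph{word} $\sigma_k$ records the bisection tree of $I_k$ and the two labels of each cell. Let $\kappa_k$ be the number of changes in the sequence of nonzero top labels of $\sigma_k$. Then $\kappa_k\le L_k$.

The same definitions apply to any solution of \eqref{eq:det} that is started at time $1$ and stays regular. In particular, the words $\sigma_k$ with $k\ge0$ are functions of $Z_1$ and of the increments of $B$ after time $1$. The theorem rests on two estimates.

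\begin{proposition}\label{prop:expand}
Let $Z$ and $Z'$ be regular solutions on $[1,2^n]$ with the same driver and the same words $\sigma_0,\dots,\sigma_{n-1}$. Suppose that $X_1=X'_1$ and $m_1=m'_1$. Then
\[
|M_{2^n}-M'_{2^n}|\ge2^{\kappa_0+\dots+\kappa_{n-1}}\,|M_1-M'_1|.
\]
\end{proposition}

\begin{proposition}\label{prop:changes}
The solution of \eqref{eq:main} satisfies $\bE\kappa_0>3$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:nostrong} from the two propositions]
Suppose that $Z$ is a measurable function of $B$. We first show that the words are almost determined by the increments after time $1$. Let $H$ denote Shannon entropy in bits. The word $\sigma_0$ has a prefix code of length at most a constant times $L_0$, so $H(\sigma_0)<\infty$ by Proposition~\ref{prop:cells}. The $\sigma$-fields $\rG_u:=\sigma(B_t-B_u:t\ge u)$ increase to $\sigma(B)$ as $u\downarrow0$. By scaling and the martingale convergence theorem for conditional entropy,
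\[
H(\sigma_k\mid\rG_1)=H(\sigma_0\mid\rG_{2^{-k}})\longrightarrow H(\sigma_0\mid\sigma(B))=0\qquad\text{as }k\to\infty.
\]
Hence $\Sigma_n:=(\sigma_0,\dots,\sigma_{n-1})$ satisfies $H(\Sigma_n\mid\rG_1)=o(n)$. Let $\mathcal S_n$ be the set of values $s$ with $\bP(\Sigma_n=s\mid\rG_1)\ge2^{-n}$. This set is $\rG_1$-measurable and has at most $2^n$ elements. Markov's inequality gives $\bP(\Sigma_n\notin\mathcal S_n)\le H(\Sigma_n\mid\rG_1)/n\to0$.

By Proposition~\ref{prop:changes}, Corollary~\ref{cor:ergodic} and scaling, the event
\[
E_n:=\{\Sigma_n\in\mathcal S_n,\ \ \kappa_0+\dots+\kappa_{n-1}\ge3n,\ \ 0\le M_{2^n}\le2^n\}
\]
has probability tending to $1$. By Proposition~\ref{prop:doeblin} and scaling, the law of $Z_1$ has a nonzero absolutely continuous part. We can therefore choose a bounded Borel set $\Lambda$ of regular states with $\bP(Z_1\in\Lambda)>0$, on which this law has a bounded density.

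Now condition on $\rG_1$, which is independent of $Z_1$. Fix $s\in\mathcal S_n$, and consider the states $z\in\Lambda$ for which the solution started from $z$ at time $1$ stays regular, has $\Sigma_n=s$ and satisfies the conditions of $E_n$. By Proposition~\ref{prop:expand}, two such states that differ only in the coordinate $\ox$ are at distance at most $2^n2^{-3n}$. By Fubini's theorem, these states form a set of Lebesgue measure at most $C2^{-2n}$, where $C$ depends only on $\Lambda$. Summing over $s\in\mathcal S_n$ gives
\[
\bP(\{Z_1\in\Lambda\}\cap E_n)\le C'2^{-n}.
\]
The left-hand side tends to $\bP(Z_1\in\Lambda)>0$, a contradiction. A solution exists by Theorem~\ref{thm:law}, so the Yamada--Watanabe principle shows that pathwise uniqueness fails.
\end{proof}

It remains to prove the two propositions.

\begin{proof}[Proof of Proposition~\ref{prop:expand}]
Write the difference $Z-Z'$ as $v=(v_1,\dots,v_N,\ov,\uv)$. On a cell with top label $i\ne0$, the first bracket in \eqref{eq:explicit} is positive for both solutions, so the term containing the driver cancels in the difference. The same holds for a nonzero bottom label. Hence $v$ changes across a cell by the following linear maps.
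\begin{itemize}
\item A top label $i\ne0$ replaces both $v_i$ and $\ov$ by $\ov+a(v_i-\ov)$.
\item A bottom label $j\ne0$ replaces both $v_j$ and $\uv$ by $\uv+b(v_j-\uv)$.
\end{itemize}
The two maps of one cell act on different coordinates, so we may apply them in either order.

Suppose first that $\beta<0$, so that $0<b<1$ and $0<\theta<1/2$. Say that $v$ has \emph{type} $i\in\{1,\dots,N\}$ if $v_i=\ov$ and all the remaining coordinates are at most $|\ov|/2$ in absolute value. Say that $v$ has \emph{type} $0$ if all coordinates other than $\ov$ are at most $(1-\theta)|\ov|$ in absolute value. At time $1$ the difference has type $0$.

A bottom map leaves $\ov$ unchanged and forms a convex combination. It therefore preserves type $0$, and it preserves type $i$ when $j\ne i$. When $j=i$ it turns type $i$ into type $0$, because
\[
b|\ov|+(1-b)|\ov|/2=(1-\theta)|\ov|.
\]
The top map with label $i$ fixes the vectors of type $i$. For any other type we have $|v_i|\le(1-\theta)|\ov|$, and so
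\[
|\ov+a(v_i-\ov)|\ge(a-1)|\ov|-a(1-\theta)|\ov|=(a\theta-1)|\ov|\ge2|\ov|.
\]
The untouched coordinates are at most the old $|\ov|$ in absolute value, so the image has type $i$.

It follows that $|\ov|$ never decreases, and that the current type is always $0$ or the last nonzero top label. Thus $|\ov|$ at least doubles whenever the nonzero top label changes. If $\beta=0$, the bottom maps alter only $\uv$, which has no effect on the other coordinates. We delete $\uv$ and use the same argument with $\theta=1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:changes}]
Since $\alpha>0\ge\beta$, we have $X^i\ge B^i$. By scaling and the choice of $N$,
\begin{equation}\label{eq:lower}
\bE(M_2-M_1)=(\sqrt2-1)\,\bE M_1\ge(\sqrt2-1)\,\bE\max_iB^i_1>8a.
\end{equation}

Put $\tau_0:=\inf\{t\ge1:M_t>M_1\}$. If $\tau_r<\infty$, let $i_r$ be the unique particle at the maximum at time $\tau_r$, and put
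\[
\tau_{r+1}:=\inf\{t>\tau_r:U^k_t>U^k_{\tau_r}\text{ for some }k\ne i_r\}.
\]
These are stopping times, and $i_r$ is $\rF_{\tau_r}$-measurable. By regularity, $\tau_{r+1}>\tau_r$ and $i_{r+1}\ne i_r$. Moreover, $U^{i_r}$ increases immediately after $\tau_r$, so the cell containing a right neighbourhood of $\tau_r$ has top label $i_r$. Hence at most $\kappa_0+1$ of the times $\tau_r$ are smaller than $2$.

When $\tau_r<2$, let $J_r:=[\tau_r,\tau_{r+1}\wedge2]$ and $o_r:=\osc(B^{i_r};J_r)$. On $J_r$ we have $\dd M=\dd U^{i_r}$, so Lemma~\ref{lem:osc} gives $M_2-M_1\le a\sum_ro_r$. The process $B^{i_r}_{\tau_r+\cdot}-B^{i_r}_{\tau_r}$ is a Brownian motion, and Doob's inequality yields
\[
\bE\sum_ro_r^2\le16\,\bE\sum_r|J_r|\le16.
\]
By the Cauchy--Schwarz inequality, $\bE(M_2-M_1)\le4a\,(\bE\kappa_0+1)^{1/2}$. Together with \eqref{eq:lower}, this gives $\bE\kappa_0>3$.
\end{proof}

\end{document}
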